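\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Conv}[equation]{Convention}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\newcommand{\cat}[1]{\mathscr{#1}}
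\newcommand{\unit}{\mathbf{1}}
\newcommand{\kos}[2]{#1/\!\!/#2}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ua}{\underline{a}}
\newcommand{\ur}{\underline{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}

\title[Integral stratification via connectedness]
{Stratifying integral representations \\ via flags and connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barthel's theorem that the derived category of
representations of a finite group over a regular commutative ring is stratified
by cohomology. The proof passes from tori to abelian groups to arbitrary groups
without changing the coefficients. The indecomposability of an injective hull
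replaces Quillen stratification and Lau's computation of the Balmer spectrum.
The argument also covers compact Lie groups and, with one more step, all
Noetherian coefficient rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite group $G$ and a commutative Noetherian ring $R$. The derived
$R$-linear representations of $G$ form the tensor-triangulated category
\[
\Rep(G,R)=\Ind\Fun(BG,\Perf(R)),
\]
whose unit has graded endomorphism ring $H^*(G;R)$. Each representation
therefore has a support in the homogeneous spectrum of this ring. For regular
$R$, Barthel \cite{Bar22} showed that the support determines which
representations can be built from a given one. Our aim is a short proof of his
theorem.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thma}
Let $G$ be a finite group and $R$ a regular commutative ring. Cohomological
support gives a bijection
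\[
\begin{Bmatrix}\text{Localizing tensor ideals}\\ \text{of }\Rep(G,R)\end{Bmatrix}
\xrightarrow{\ \sim\ }
\begin{Bmatrix}\text{Subsets of}\\ \Spec^h(H^*(G;R))\end{Bmatrix}.
\]
Moreover, the comparison map $\Spc(\Rep(G,R)^c)\to\Spec^h(H^*(G;R))$ is a
homeomorphism which identifies Balmer--Favi support with cohomological support.
Thus $\Rep(G,R)$ is stratified in the sense of \cite{BHS23}.
\end{thmx}

The proof uses no earlier stratification theorem, not even for a field or for
the trivial group. Its new ingredient is the following descent result; the
terminology is explained in Section~\ref{ssec:conventions} and
Definition~\ref{def:stratified}.

\begin{thmx}[Theorem~\ref{thm:descent}]\label{thmb}
Let $\cat T$ be a Noetherian tt-category and let
$f_i^*\colon\cat T\to\cat S_i$ be geometric functors such that the objects
$f_{i*}\unit$ are compact and generate $\cat T$ as a localizing ideal. If every
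$\cat S_i$ is cohomologically stratified, then so is $\cat T$.
\end{thmx}

Nothing is assumed here about the maps between the spectra of the cohomology
rings. For this reason we never have to describe $\Spec^h(H^*(G;R))$.

\subsection{Context and consequences}

Over a field, Theorem~\ref{thma} is due to Benson, Iyengar, and Krause
\cite{BIK11a}; see \cite{BIKP17} for a second proof and \cite{Kra26} for a recent
exposition. These arguments reduce to elementary abelian groups through theorems
of Quillen and Chouinard, and treat those by the BGG correspondence or by
$\pi$-points.

Two routes to general coefficients are known to us. That of \cite{Bar21,Bar22}
combines equivariant spectra, generation by permutation modules, the
stratification of formal dg-algebras, spectral Galois ascent, lifting from $R/p$
to $R$, \'etale descent, and Lau's computation of the Balmer spectrum
\cite{Lau23}. That of \cite{BIKP22,BBIKP} takes the field case as input. It adds
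a fibrewise criterion for membership in a localizing ideal, and a theorem
comparing the spectra of $H^*(G;R)\otimes_Rk$ and $H^*(G;k)$ for the residue
fields $k$ of $R$.

None of these inputs is needed below. Our proof also does not use that $G$ is
finite, and it uses regularity only for tori. A separate argument removes that
hypothesis, giving:

\begin{thmx}[Theorem~\ref{thm:noetherian}]\label{thmc}
Theorem~\ref{thma} holds for every compact Lie group $G$ and every commutative
Noetherian ring $R$, with $H^*(G;R)$ read as $H^*(BG;R)$.
\end{thmx}

For finite groups this is contained in \cite{BBIKP}, which also treats finite
flat group schemes and costratification; we address neither. For compact Lie
groups, the closest results we know concern modules over cochains with field
coefficients \cite{BG14,BCHV19}. The telescope conjecture and the classification
for lattices follow from Theorem~\ref{thma} as explained in
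\cite[Sec.~5]{Bar22}.

\subsection{Strategy of proof}

Call an object $W$ an \emph{atom} if it lies in the localizing ideal generated
by any $X$ with $X\otimes W\neq0$. We have to show that the Koszul object
$K(\fp)$ of each homogeneous prime $\fp$ is an atom. There are three steps:
\[
\text{tori}
\ \xrightarrow{\ \text{ascent}\ }\
\text{closed subgroups of tori}
\ \xrightarrow{\ \text{descent}\ }\
\text{all groups}.
\]
For a torus $\bT$ the cohomology ring is regular and even, so $K(\fp)$ behaves
like a field. Restriction to a closed subgroup $A\subseteq\bT$ preserves atoms
because $\bT/A$ is connected. A general group acts on a flag manifold with
abelian stabilizers, and it follows that $K(\fp)$ is built from atoms coinduced
from abelian subgroups.

The crux is to see that these atoms all generate the same ideal. If they did
not, the category of $\fp$-local and $\fp$-torsion objects would split as a
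product. But Brown representability lifts the injective hull of $H^*(G;R)/\fp$
to an indecomposable object of that category, and every nonzero ideal maps
nontrivially to it. So no splitting exists.

\subsection{Comments on the sources}

The residue field argument for tori goes back to \cite{HPS97}; see \cite{DS16}
for a general version. Ascending from a torus is Mathew's idea \cite{Mat15}, also
used in \cite{Bar22}; we extract from it one finite limit, which needs neither
Galois theory nor unipotence. The use of the flag manifold is Quillen's
\cite{Qui71}, and the proof of finite generation is Venkov's \cite{Ven59}.

Atoms are an elementary substitute for the homological residue fields in the work
of Barthel, Heard, Sanders, and Zou \cite{BHSZ}. Their finite descent theorem is
the closest predecessor of Theorem~\ref{thmb}: it descends stratification over
the Balmer spectrum, but leaves that spectrum to be computed. Lifts of injective
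hulls, and their indecomposability, come from Benson and Krause \cite{BK02}. Our
connectedness lemma is related to Carlson's theorem \cite{Car84} and to Sanders'
theorem that the ungraded comparison map of a connective category has connected
fibres \cite{San25}. We have not seen it, or Theorem~\ref{thmb}, in the
literature.

\subsection{Outline}

Section~\ref{sec:prelim} recalls standard facts about support, with proofs.
Section~\ref{sec:descent} establishes ascent and descent, and
Section~\ref{sec:groups} carries out the three steps. The final subsection is
needed only for Theorem~\ref{thmc}.

\subsection{Conventions}\label{ssec:conventions}

A \emph{tt-category} is a rigidly-compactly generated tensor-triangulated
category, and $\cat T^c$ denotes its subcategory of compact objects. We put
$H^*(X)=\Hom^*(\unit,X)$, so that $X=0$ if and only if $H^*(C\otimes X)=0$ for all
compact $C$. The ring $H=H_{\cat T}=H^*(\unit)$ is graded commutative; its
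elements, ideals, modules, and localizations are understood in the graded sense.
We call $\cat T$ \emph{Noetherian} if $H$ is Noetherian and $H^*(C)$ is a
finitely generated $H$-module for every compact $C$.

The localizing tensor ideal generated by a class $\cat X$ is written
$\gen{\cat X}$. As a localizing subcategory it is generated by the objects
$X\otimes Y$ with $X\in\cat X$ and $Y$ arbitrary. Note that $W\in\gen{\cat X}$
implies $W\otimes Y\in\gen{\cat X\otimes Y}$.

A \emph{geometric functor} $f^*$ is an exact symmetric monoidal functor
preserving coproducts. It satisfies $f^*\gen{\cat X}\subseteq\gen{f^*\cat X}$.
Its right adjoint $f_*$ preserves coproducts and obeys the projection formula
$f_*(f^*X\otimes Y)\cong X\otimes f_*Y$; see \cite[Sec.~2]{BDS16}.

Regular rings are Noetherian by convention; their finitely generated modules are
perfect.

\section{Preliminaries on support and stratification}\label{sec:prelim}

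The material in this section is formal and well known, see
\cite{HPS97,BIK08,BIK11b,BHS23}. We include the short proofs for completeness.

\begin{Conv}
In this section and the next, all tt-categories are Noetherian.
\end{Conv}

\subsection{Recollections on Koszul objects}

An element $a\in H$ acts on each object $X$, and we write $\kos Xa$ for the
cofibre of $a\colon\Sigma^{-|a|}X\to X$. Iterating gives
$\kos X\ua\cong X\otimes(\kos\unit\ua)$ for a sequence $\ua=(a_1,\dots,a_d)$.
Since $a^2$ acts by zero on $\kos Xa$, some power of the ideal $(\ua)$
annihilates $\kos X\ua$.

For a set $S$ of elements of $H$, finite localization away from the objects
$\kos\unit s$ with $s\in S$ gives a map
$X\to X[S^{-1}]=X\otimes\unit[S^{-1}]$ such that
\begin{equation}\label{eq:loc}
H^*(X[S^{-1}])=H^*(X)[S^{-1}],\qquad
\operatorname{fib}(X\to X[S^{-1}])\in\gen{\kos Xs\mid s\in S};
\end{equation}
see \cite[Thm.~3.3.7]{HPS97}. When $S$ is the complement of a prime $\fp$, we
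write $X_\fp$, and we call $X$ \emph{$\fp$-local} if $X\cong X_\fp$. Define the
localizing ideal
\[
\Gamma_\fp\cat T=\{X\mid X[a^{-1}]=0\text{ for all }a\in\fp,\ \
\kos Xb=0\text{ for all }b\notin\fp\}.
\]
Equivalently, $X\in\Gamma_\fp\cat T$ if and only if $H^*(C\otimes X)$ is
$\fp$-torsion and $\fp$-local for each compact $C$. By \eqref{eq:loc}, these
ideals intersect trivially for distinct primes.

Choose a finite sequence $\ua$ in $\fp$ which generates $\fp H_\fp$, and put
\[
K(\fp)=(\kos\unit\ua)_\fp,\qquad
\supp(X)=\{\fp\in\Spec^h(H)\mid X\otimes K(\fp)\neq0\}.
\]
Elements outside $\fp$ act invertibly on $K(\fp)$ and a power of $\fp$ acts by
zero, so $K(\fp)\in\Gamma_\fp\cat T$. The support of a class of objects is the
union of their supports.

\begin{Lem}\label{lem:koszul}\leavevmode
\begin{enumerate}
\item Let $f^*\colon\cat T\to\cat S$ be geometric, let $\fr$ be a prime of
$H_{\cat S}$, and let $\fp$ be its preimage in $H_{\cat T}$. Then
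$X\in\gen{X\otimes f^*K(\fp)}$ for all $X\in\Gamma_\fr\cat S$. In particular,
$\Gamma_\fp\cat T=\gen{K(\fp)}$, and every nonzero object of $\Gamma_\fp\cat T$
has support $\{\fp\}$.
\item The objects $K(\fp)$ generate $\cat T$ as a localizing ideal.
\item If $C$ is compact, then $\supp(C)=V(\ann C)$, where $\ann C$ is the kernel
of $H\to\End^*(C)$. In particular, $K(\fp)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Applying \eqref{eq:loc} to the elements $f^*a_j\in\fr$ one at a time gives
$X\in\gen{X\otimes f^*(\kos\unit\ua)}$. Since $X\otimes f^*(\kos\unit b)=0$ for
$b\notin\fp$, it also gives $X\cong X\otimes f^*\unit_\fp$. This proves the first
assertion. For the others, take $f^*$ to be the identity.

(2) Suppose that $\cat L=\gen{K(\fp)\mid\fp\in\Spec^h(H)}$ does not contain
$\unit$. Choose a Koszul object $Y=\kos\unit\ua\notin\cat L$ for which the ideal
$\fa=(\ua)$ is maximal, and let $S$ be the complement of $\fa$. Then
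$\kos Ys\in\cat L$ for all $s\in S$, so $Y[S^{-1}]\notin\cat L$ by
\eqref{eq:loc}. On this nonzero object $S$ acts invertibly and $\fa$ acts
nilpotently. Hence $\fa$ is prime and
$Y[S^{-1}]\in\Gamma_\fa\cat T\subseteq\cat L$, a contradiction.

(3) If $\ann C\not\subseteq\fp$, then $C_\fp=0$. Otherwise
$H^*(C^\vee\otimes C)_\fp\neq0$. For compact $D$ and $a\in\fp$, the module
$H^*(\kos Da)_\fp$ contains $H^*(D)_\fp/a$. Repeated use of Nakayama's lemma
thus shows that $C^\vee\otimes C\otimes K(\fp)\neq0$.
\end{proof}

By (1), we may replace $K(\fp)$ by any other generator of $\Gamma_\fp\cat T$ in
the definition of support. Taking the local cohomology object $\Gamma_\fp\unit$
shows that $\supp$ is the cohomological support of \cite{BIK08}.

\subsection{Recollections on stratification}

\begin{Def}\label{def:stratified}
A Noetherian tt-category $\cat T$ is \emph{cohomologically stratified} if, for
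each prime $\fp$, the ideal $\Gamma_\fp\cat T$ is generated by any one of its
nonzero objects.
\end{Def}

\begin{Prop}\label{prop:classification}
If $\cat T$ is cohomologically stratified, then:
\begin{enumerate}
\item $\supp$ is a bijection from localizing ideals to subsets of $\Spec^h(H)$,
and $\supp(X\otimes Y)=\supp(X)\cap\supp(Y)$ for all $X$ and $Y$;
\item the comparison map $\rho\colon\Spc(\cat T^c)\to\Spec^h(H)$ is a
homeomorphism, and it identifies Balmer--Favi support with $\supp$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Lemma~\ref{lem:koszul}(2) and the hypothesis give
\[
\gen X=\gen{X\otimes K(\fp)\mid\fp\in\Spec^h(H)}=\gen{K(\fp)\mid\fp\in\supp(X)}.
\]
Both claims follow, because $K(\fp)$ and $K(\fp)\otimes K(\fp)$ have support
$\{\fp\}$, while $K(\fp)\otimes K(\fq)=0$ for $\fp\neq\fq$.

(2) Compact objects have closed support, and every closed set occurs, since
$\supp(\kos\unit\ua)=V(\ua)$. A thick ideal $\cat J\subseteq\cat T^c$ satisfies
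$\cat J=\gen{\cat J}\cap\cat T^c$ by \cite[Lem.~2.2]{Nee92}. Hence (1) shows that
$\supp$ is a support datum on $\cat T^c$ which puts thick ideals in bijection
with specialization closed subsets of the Noetherian spectral space
$\Spec^h(H)$. For such a datum, \cite[Thm.~5.2]{Bal05} states that
$\fp\mapsto\{C\mid\fp\notin\supp(C)\}$ is a homeomorphism onto $\Spc(\cat T^c)$.
Its inverse is $\rho$, as $\rho(\cat P)$ is by definition \cite{Bal10} generated
by the elements $a$ with $\kos\unit a\notin\cat P$.

For $V$ specialization closed, let $e_V\to\unit\to f_V$ be the triangle of the
finite localization away from the compact objects supported in $V$. These objects
generate $\gen{e_V}$, so $\supp(e_V)=V$. As $e_V\otimes f_V=0$, the support of
$f_V$ is the complement of $V$. By definition \cite{BF11}, $\fp$ lies in the
Balmer--Favi support of $X$ when $X\otimes e_V\otimes f_{V'}\neq0$, where
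$V\setminus V'=\{\fp\}$. By (1), this happens exactly when $\fp\in\supp(X)$.
\end{proof}

\section{Ascent and descent for cohomological stratification}\label{sec:descent}

We now prove two permanence results. Both rest on a property of objects that is
easily transported along an adjunction. Descent requires, in addition, the
connectedness lemma.

\subsection{Atoms and ascent}

\begin{Def}
An object $W$ is an \emph{atom} if $X\otimes W\neq0$ implies $W\in\gen X$, for
every object $X$. The zero object is allowed.
\end{Def}

\begin{Lem}\label{lem:atoms}
Let $f^*\colon\cat T\to\cat S$ be a geometric functor.
\begin{enumerate}
\item If $W$ is an atom, then so is every object of $\gen W$.
\item $\cat T$ is cohomologically stratified if and only if each $K(\fp)$ is an
atom.
\item $f_*$ preserves atoms.
\item If $f^*f_*Y\in\gen Y$ for all $Y\in\cat S$, then $f^*$ preserves atoms.
\end{enumerate}
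\end{Lem}

\begin{proof}
(1) If $W'\in\gen W$ and $X\otimes W'\neq0$, then $X\otimes W\neq0$, so
$W'\in\gen W\subseteq\gen X$.

(2) If $K(\fp)$ is an atom and $0\neq X\in\Gamma_\fp\cat T$, then
$X\otimes K(\fp)\neq0$ by Lemma~\ref{lem:koszul}(1), so $X$ generates
$\gen{K(\fp)}=\Gamma_\fp\cat T$. Conversely, if $\cat T$ is cohomologically
stratified and $X\otimes K(\fp)\neq0$, then
$K(\fp)\in\gen{X\otimes K(\fp)}\subseteq\gen X$.

(3) Let $W\in\cat S$ be an atom with
$X\otimes f_*W\cong f_*(f^*X\otimes W)\neq0$. Then $W$ lies in the localizing
subcategory generated by the objects $f^*X\otimes Y$. So $f_*W$ lies in the one
generated by the objects $X\otimes f_*Y$, and hence in $\gen X$.

(4) Let $W\in\cat T$ be an atom with $X\otimes f^*W\neq0$. Choose a compact
$C\in\cat S$ such that $Y=C\otimes X$ satisfies $H^*(Y\otimes f^*W)\neq0$. Then
$f_*Y\otimes W\cong f_*(Y\otimes f^*W)$ is nonzero, so $W\in\gen{f_*Y}$. Thus
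$f^*W\in\gen{f^*f_*Y}\subseteq\gen X$.
\end{proof}

\begin{Prop}[Ascent]\label{prop:ascent}
Let $f^*\colon\cat T\to\cat S$ be a geometric functor with $f^*f_*Y\in\gen Y$ for
all $Y\in\cat S$. If $\cat T$ is cohomologically stratified, then so is $\cat S$.
\end{Prop}

\begin{proof}
Let $\fr$ be a prime of $H_{\cat S}$ with preimage $\fp$. Then
$K(\fr)\in\gen{f^*K(\fp)}$ by Lemma~\ref{lem:koszul}(1), so $K(\fr)$ is an atom by
Lemma~\ref{lem:atoms}.
\end{proof}

\subsection{Connectedness and descent}

Call an object \emph{$\fp$-compact} if it is a summand of $C_\fp$ for some compact
$C$. Such an object is dualizable in the tensor category of $\fp$-local objects,
whose unit is $\unit_\fp$.

\begin{Lem}[Connectedness]\label{lem:connected}
Suppose that $\Gamma_\fp\cat T=\gen{\cat W_1\cup\cat W_2}$, where $\cat W_1$ and
$\cat W_2$ are sets of $\fp$-compact objects with $W_1\otimes W_2=0$ for all
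$W_1\in\cat W_1$ and $W_2\in\cat W_2$. Then one of the ideals
$\cat L_j=\gen{\cat W_j}$ is zero.
\end{Lem}

\begin{proof}
Let $W\in\cat W_1$ and $Y\in\cat L_2$, so that $W\otimes Y=0$. The $\fp$-local dual
$W^\vee$ is a retract of $W^\vee\otimes W\otimes W^\vee$, so $W^\vee\otimes Y=0$
too. Hence
\[
\Hom^*(W\otimes X,Y)\cong\Hom^*(X_\fp,W^\vee\otimes Y)=0
\]
for all $X$. Therefore $\Hom^*(\cat L_1,\cat L_2)=0$, and by symmetry
$\Hom^*(\cat L_2,\cat L_1)=0$. The objects $X_1\oplus X_2$ with $X_j\in\cat L_j$
are consequently closed under cofibres. They thus form a localizing ideal, which
must be $\Gamma_\fp\cat T$.

Let $I$ be the injective hull of the $H$-module $H/\fp$. By Matlis theory, $I$ is
indecomposable, $\fp$-local, and $\fp$-torsion, and $\Hom^*_H(M,I)\neq0$ for every
nonzero $\fp$-local module $M$. The functor $\Hom_H(H^*(-),I)$ is cohomological
and turns coproducts into products, so it is represented by an object $E$
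\cite[Thm.~3.1]{Nee96}. Evaluating on shifts of $\unit$ gives $H^*(E)\cong I$, and
applying $H^*$ is then an $H$-linear isomorphism
\[
\Hom^*(X,E)\cong\Hom^*_H(H^*(X),I).
\]
This has three consequences.
\begin{enumerate}
\item[(a)] \emph{$E$ lies in $\Gamma_\fp\cat T$.} For compact $C$, the module
$H^*(C\otimes E)\cong\Hom_H^*(H^*(C^\vee),I)$ is $\fp$-local. It is $\fp$-torsion
because $H^*(C^\vee)$ is finitely generated.
\item[(b)] \emph{$E$ is indecomposable.} If $E=E'\oplus E''$, then one summand,
say $E'$, has zero cohomology, since $I$ is indecomposable. Then $\Hom(E',E)=0$,
so $E'=0$.
\item[(c)] \emph{Every nonzero localizing ideal $\cat L\subseteq\Gamma_\fp\cat T$
has $\Hom^*(\cat L,E)\neq0$.} Indeed, $\cat L$ contains an object $X$ with
$H^*(X)\neq0$, and this module is $\fp$-local.
\end{enumerate}
By (a) and (b), $E$ belongs to one of $\cat L_1$ and $\cat L_2$. By (c), the other
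is zero.
\end{proof}

\begin{Thm}[Descent]\label{thm:descent}
Let $f_i^*\colon\cat T\to\cat S_i$ be a family of geometric functors between
Noetherian tt-categories. Assume that each $f_{i*}\unit$ is compact and that
$\unit\in\gen{f_{i*}\unit\mid i}$. If every $\cat S_i$ is cohomologically
stratified, then so is $\cat T$.
\end{Thm}

\begin{proof}
Fix a prime $\fp$ of $H=H_{\cat T}$, and let $f^*\colon\cat T\to\cat S$ be a member
of the family. The ring $H_{\cat S}=H^*(f_*\unit)$ is a finitely generated
$H$-module. For large $N$, its action on $Z=f^*K(\fp)$ factors through
\[
(H_{\cat S})_\fp/\fp^N(H_{\cat S})_\fp.
\]
This graded ring has finite length, so it is a finite product of rings in which
each homogeneous element is nilpotent or invertible. The corresponding
idempotents split $Z$ into finitely many summands, each of which lies in
$\Gamma_\fr\cat S$ for some prime $\fr$. These summands are atoms, so by
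Lemma~\ref{lem:atoms}(3) the $\fp$-compact object
\[
K(\fp)\otimes f_*\unit\cong f_*Z
\]
is a finite sum of atoms. Since
$\Gamma_\fp\cat T=\gen{K(\fp)\otimes f_{i*}\unit\mid i}$, we conclude that
$\Gamma_\fp\cat T$ is generated by a set $\cat W$ of $\fp$-compact atoms.

Pick a nonzero $W\in\cat W$ and put $\cat W'=\{W'\in\cat W\mid W\otimes W'=0\}$.
Every member of $\cat W\setminus\cat W'$ lies in $\gen W$, being an atom. So
Lemma~\ref{lem:connected} applies to $\{W\}$ and $\cat W'$, and it yields
$\Gamma_\fp\cat T=\gen W$. Thus $K(\fp)$ is an atom.
\end{proof}

\section{Representation categories}\label{sec:groups}

It remains to verify the hypotheses of ascent and descent. Tori and unitary groups
occur in the argument, so we work with compact Lie groups from the start.

\begin{Conv}
Let $R$ be a commutative Noetherian ring and $G$ a compact Lie group. The rigid
symmetric monoidal stable $\infty$-category $\rep(G,R)=\Fun(BG,\Perf(R))$ has
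ind-completion $\Rep(G,R)$. We view the latter as a tt-category, with
$H=H^*(BG;R)$.
\end{Conv}

Restriction to a closed subgroup $i\colon A\hookrightarrow G$ is a geometric
functor $i^*$. Right Kan extension along $BA\to BG$ is computed by a limit over
the fibre $G/A$, a finite complex, so it preserves perfect complexes. Its
ind-extension is the right adjoint $i_*$. In particular, $i_*$ preserves compact
objects, and $i_*\unit$ is the cochain complex $C^*(G/A;R)$ with its $G$-action.

If $G$ is connected, then $BG$ is simply connected, and the Postnikov tower gives:
\begin{equation}\label{eq:postnikov}
\parbox{0.8\textwidth}{in $\Fun(BG,\Mod(R))$, each object of $\rep(G,R)$ is a
finite extension of shifts of constant local systems on finitely generated
$R$-modules.}
\end{equation}

\begin{Lem}\label{lem:venkov}
The tt-category $\Rep(G,R)$ is Noetherian.
\end{Lem}

\begin{proof}
Choose an embedding $i\colon G\hookrightarrow U(n)$. For a finitely generated
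$R$-module $M$, the module $H^*(BU(n);M)=M[c_1,\dots,c_n]$ is finitely generated
over the Noetherian ring $R[c_1,\dots,c_n]$. By \eqref{eq:postnikov}, so is
$H^*(C)=H^*(i_*C)$ for every compact $C$, including $C=\unit$.
\end{proof}

\subsection{Tori}

\begin{Prop}\label{prop:torus}
If $R$ is regular and $\bT$ is a torus, then $\Rep(\bT,R)$ is cohomologically
stratified.
\end{Prop}

\begin{proof}
Finitely generated $R$-modules are perfect, so \eqref{eq:postnikov} shows that
$\unit$ generates $\Rep(\bT,R)$ as a localizing subcategory. Hence $H^*$ detects
isomorphisms.

The ring $H=R[x_1,\dots,x_n]$ is regular and concentrated in even degrees. Fix a
prime $\fp$, with graded residue field $\kappa=H_\fp/\fp H_\fp$. Choose
$a_1,\dots,a_d\in\fp$ giving a $\kappa$-basis of $\fp H_\fp/\fp^2H_\fp$. They
generate $\fp H_\fp$ and form a regular system of parameters in the ungraded local
ring at $\fp$. So they are a regular sequence in $H_\fp$, in any order. Using them
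to define $K(\fp)$, we get $H^*(K(\fp))=\kappa$, generated by the canonical map
$\unit\to K(\fp)$.

We claim that $a_j$ acts by zero on $Q=(\kos\unit{a_j})_\fp$. The module
$H^*(Q)=H_\fp/a_j$ is even, so restriction
\[
\End^*(Q)\cong\Hom^*(\kos\unit{a_j},Q)\longrightarrow H^*(Q)
\]
is injective in even degrees. It sends $a_j$ to zero, proving the claim.

Now let $X$ be any object and put $Y=X\otimes K(\fp)$. This object is $\fp$-local
and each $a_j$ acts on it by zero. Hence $H^*(Y)$ is a $\kappa$-module, and every
map from $\unit$ to a shift of $Y$ extends step by step along
\[
\unit\to\kos\unit{a_1}\to\kos\unit{(a_1,a_2)}\to\dots\to\kos\unit\ua\to K(\fp).
\]
Extending the elements of a $\kappa$-basis of $H^*(Y)$ produces a map from a sum
of shifts of $K(\fp)$ to $Y$. It is bijective on $H^*$, hence an isomorphism. If
$Y\neq0$, then $K(\fp)\in\gen Y\subseteq\gen X$. So $K(\fp)$ is an atom.
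\end{proof}

\subsection{Abelian groups}

\begin{Lem}\label{lem:abelian}
Let $i\colon A\hookrightarrow\bT$ be a closed subgroup of a torus. Then
$i^*i_*Y\in\gen Y$ for all $Y\in\Rep(A,R)$.
\end{Lem}

\begin{proof}
The map $BA=E\bT/A\to B\bT$ is a principal $\bT/A$-bundle. Therefore
$BA\times_{B\bT}BA\simeq BA\times\bT/A$, with the two maps to $BA$ given by the
projection $p$ and the action $m$. Base change for Kan extensions gives an
equivalence of exact endofunctors of $\rep(A,R)$,
\[
i^*i_*\simeq p_*m^*\simeq\lim_{t\in\bT/A}m_t^*,
\]
where $m_t\colon BA\to BA$ is the action of $t$. Since $\bT/A$ is connected, each
$m_t^*$ is equivalent to the identity. Since $\bT/A$ is a finite complex,
$i^*i_*$ lies in the thick subcategory of exact endofunctors generated by the
identity. Ind-extension of functors is exact, so $i^*i_*Y$ lies in the thick
subcategory generated by $Y$ for every $Y\in\Rep(A,R)$.
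\end{proof}

\subsection{The general case}

\begin{Lem}\label{lem:flags}
There are finitely many closed subgroups $A\subseteq G$, each of which embeds in a
torus, such that $\unit$ lies in the thick subcategory of $\rep(G,R)$ generated by
the objects $C^*(G/A;R)$.
\end{Lem}

\begin{proof}
Embed $G$ in $U(n)$ and let $\Fl=U(n)/\bT$ be the manifold of complete flags in
$\mathbb C^n$. By the projective bundle theorem, $H^*(\Fl;R)$ is free over $R$ on
the monomials $y_1^{e_1}\cdots y_n^{e_n}$ with $0\le e_j\le n-j$, where the $y_j$
are the first Chern classes of the tautological line bundles. These bundles are
$G$-equivariant, so the monomials lift to $H^*(\Fl_{hG};R)$. The lifts define a
map
\[
\bigoplus_{e}\Sigma^{-2(e_1+\dots+e_n)}\unit\longrightarrow C^*(\Fl;R)
\]
in $\rep(G,R)$. It is an equivalence on underlying complexes, hence an
equivalence. So $\unit$ is a summand of $C^*(\Fl;R)$.

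A compact smooth $G$-manifold has the structure of a finite $G$-CW complex
\cite{Ill83}. The cells of $\Fl$ have the form $G/A\times D^k$ with
$A=G\cap u\bT u^{-1}$ for some $u\in U(n)$. The cellular filtration exhibits
$C^*(\Fl;R)$ as a finite extension of the objects $\Sigma^{-k}C^*(G/A;R)$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $G$ be a compact Lie group, for instance a finite group, and let $R$ be
regular. Then $\Rep(G,R)$ is cohomologically stratified. In particular,
Theorem~\ref{thma} holds.
\end{Thm}

\begin{proof}
All the categories involved are Noetherian by Lemma~\ref{lem:venkov}. For a closed
subgroup $A$ of a torus, $\Rep(A,R)$ is cohomologically stratified by
Proposition~\ref{prop:torus}, Lemma~\ref{lem:abelian}, and ascent
(Proposition~\ref{prop:ascent}). By Lemma~\ref{lem:flags}, descent
(Theorem~\ref{thm:descent}) applies to the restriction functors from $G$ to such
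subgroups. Theorem~\ref{thma} now follows from
Proposition~\ref{prop:classification}.
\end{proof}

\subsection{Noetherian coefficients}

\begin{Thm}\label{thm:noetherian}
For every compact Lie group $G$ and commutative Noetherian ring $R$, the category
$\Rep(G,R)$ is cohomologically stratified.
\end{Thm}

\begin{proof}
Regularity entered only through Proposition~\ref{prop:torus}, so it suffices to
treat a torus $\bT$. Let $\fp$ be a prime of $R[x_1,\dots,x_n]$ and put
$K=K(\fp)$. Write $\fm=\fp\cap R$ and $S=R\setminus\fm$, let $k$ be the residue
field of $R_\fm$, and let $b^*\colon\Rep(\bT,R)\to\Rep(\bT,k)$ be base change.

Define an exact functor $j\colon\Mod(R)\to\Rep(\bT,R)$ by
\[
\Map(C,jM)=\Map_{\Fun(B\bT,\Mod(R))}(C,M)\qquad\text{for }C\in\rep(\bT,R),
\]
where $M$ is regarded as a constant local system. By adjunction,
$j(k)\simeq b_*\unit$. Let $P$ be the Koszul complex over $R$ on generators $\ur$
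of $\fm$, so that $j(P)\simeq\kos\unit\ur$. Since $B\bT$ has finite skeleta, its
cohomology with bounded coefficients commutes with inverting $S$. Hence
$j(P_\fm)\simeq(\kos\unit\ur)[S^{-1}]$. The cohomology of $P_\fm$ has finite
length over $R_\fm$, so $P_\fm$ is a finite extension of shifts of $k$, and
$j(P_\fm)\in\gen{b_*\unit}$.

On $K$, the set $S$ acts invertibly and the elements $\ur$ act nilpotently. So
\eqref{eq:loc} gives
\[
K\in\gen{K\otimes j(P_\fm)}\subseteq\gen{K\otimes b_*\unit}=\gen{b_*b^*K}.
\]
The extension $\fr$ of $\fp$ to $k[x_1,\dots,x_n]$ is a prime with preimage $\fp$,
and each element of this ring is a unit multiple of one coming from
$R[x_1,\dots,x_n]$. Therefore $b^*K\in\Gamma_\fr\Rep(\bT,k)$, which consists of
atoms by Proposition~\ref{prop:torus}. By Lemma~\ref{lem:atoms}, $b_*b^*K$ is an
atom, and hence so is $K$.
\end{proof}

\end{document}
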